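\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\Per}{\mathcal P}
\newcommand{\ATEH}{\mathcal{ATEH}}
\newcommand{\F}{\mathbb F_2}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Stab}{Stab}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{A direct proof that elementary hierarchies are preserved by quasi-isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Messerla introduced a class of relatively hyperbolic groups with hierarchies like those of limit groups, and proved that it is closed under quasi-isometry. In this paper, that theorem is given a direct proof which uses neither JSJ decompositions nor the topology of boundaries. The splittings of one group are pulled back to the other, where a calculation with mod $2$ cochains turns them into splittings again.
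\end{abstract}

\section{Introduction}

A splitting of a group can often be recognized from its large-scale geometry. For splittings over finite groups, this is Stallings' theorem \cite{Stallings}. For splittings over $2$--ended groups it was shown by Bowditch in the hyperbolic case \cite{BowditchCut}, and by Papasoglu for finitely presented groups \cite{Papasoglu}, with virtual surface groups as the exception. Haulmark and Hruska recovered the JSJ tree of a relatively hyperbolic group over elementary subgroups from its boundary \cite{HH}.

Limit groups are built by iterating such splittings. They have finite cyclic hierarchies by work of Sela \cite{Sela}, and are hyperbolic relative to abelian subgroups by work of Dahmani \cite{Dahmani} and Alibegovi\'c \cite{Alibegovic}. With these examples in mind, Messerla defined the class $\ATEH$. Its members are hyperbolic relative to virtually abelian subgroups, and have a finite elementary hierarchy ending in virtually free, virtually abelian, or virtually Fuchsian groups (Definition \ref{ATEHDef}). The purpose of this paper is to give a simpler proof of his main result.

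\begin{theorem}[{\cite[Theorem 1.1]{Messerla}}]\label{Main}
Every group quasi-isometric to a group in $\ATEH$ is itself in $\ATEH$.
\end{theorem}

The proof in \cite{Messerla} builds a canonical hierarchy for each of the two groups, shows that one of them is finite, and matches them level by level. It relies on local connectedness of the Bowditch boundary \cite{DH}, the JSJ tree of \cite{HH}, the Mackay--Sisto correspondence between quasi-isometries and boundary maps \cite{MS}, and the theorem of Papasoglu and Whyte \cite{PW}. For hyperbolic groups without $2$--torsion, the result also follows from the work of Carrasco and Mackay on conformal dimension \cite{CM}. None of these results is used here, and neither are the splitting theorems of \cite{BowditchCut,Papasoglu} or the theory of relatively quasi-convex subgroups.

Instead, we induct on the given hierarchy of $G$. Let $f\colon G'\to G$ be a quasi-isometry, and suppose that it maps a $1$--ended subgroup $H\leq G'$ close to a group $K$ in the hierarchy. The edges of the splitting of $K$ pull back to walls in $H$, each running along a line or a flat. We construct a splitting of $H$ in which each $1$--ended piece is either terminal or not separated by any of these walls. A piece of the second kind is mapped close to a vertex group of $K$, one level further down. The construction rests on a single observation, applied repeatedly: the cross-section of a linear wall is a non-zero class in $H^2(H;\F H)$, so a wall cannot consist of just one half of a line.

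Since nothing has to be canonical, the argument gives a little more. Say that $G$ has \emph{finite height} if it can be reduced to finite groups by repeatedly passing to finite index subgroups and splitting over elementary subgroups (Definition \ref{HeightDef}). These splittings need not respect the peripheral structure.

\begin{theorem}\label{Stronger}
Suppose that $G$ is hyperbolic relative to virtually abelian subgroups and has finite height. If $G'$ is quasi-isometric to $G$, then $G'$ is hyperbolic relative to virtually abelian subgroups, and every finitely presented subgroup of $G'$ has a hierarchy as in Definition \ref{ATEHDef}.
\end{theorem}

The results taken from the literature are stated in Section \ref{SectionPrelims}. The deep ones are the quasi-isometry invariance of the peripheral structure, Dunwoody's accessibility theorem, and Bowditch's characterization of virtual surface groups. The last of these takes the place of the Convergence Group Theorem in \cite{Messerla}, on which it depends. It is applied once, to identify terminal groups, and produces no splittings.

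Several of the ideas have earlier sources. The use of $H^2(H;\F H)$ and of stabilizers of its elements goes back to Farrell \cite{Farrell}, Bowditch \cite{BowditchPlanar}, and unpublished work of Kleiner. The closest earlier work is that of Margolis \cite{Margolis}, who attaches such classes to coarsely separating sets and finds separating subgroups from Kleiner's \emph{mobility sets}. The carriers of Section \ref{SectionWalls} are a variant of mobility sets, and play the role of the necklaces of \cite{BowditchCut} and the cross-connected components of Scott and Swarup \cite{SS}. That half-lines do not separate is a step in \cite{Papasoglu}, and a tree is built from uncrossed separations in \cite{PapasogluNote}. That a subspace which no edge space separates lies near a vertex space is a standard principle, found for instance in \cite{PW}.

The paper has four further sections. Section \ref{SectionPrelims} contains definitions and quoted results. Section \ref{SectionWalls} studies walls through their cohomology classes. In Section \ref{SectionSplittings} a family of walls is turned into a splitting, and Section \ref{SectionHierarchies} carries out the induction.

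\section{Preliminaries}\label{SectionPrelims}

Finitely generated groups are given word metrics, and $B_R(x)$ and $N_D(Z)$ denote closed balls and neighborhoods. \emph{Almost all} means all but finitely many. Two sets \emph{diverge} if their $D$--neighborhoods have finite intersection for every $D$. Recall that the inclusion of a finitely generated subgroup is a coarse embedding. If $J$ and $J'$ are subgroups, then $N_D(J)$ is a finite union of right cosets of $J$, so
\begin{equation}\label{Intersect}
N_D(J)\cap N_D(J')\ \text{is covered by finitely many right cosets of}\ J\cap J'.
\end{equation}
In particular, if $J\subseteq N_D(J')$ then $J\cap J'$ has finite index in $J$. Also, two left cosets diverge if their stabilizers have finite intersection.

Let $G$ be hyperbolic relative to a finite collection $\Per$ of finitely generated virtually abelian groups. Then $G$ is finitely presented, and we may discard the virtually cyclic members of $\Per$ \cite[Theorem 2.40]{Osin}. We therefore always assume that peripheral subgroups are $1$--ended. A subgroup is \emph{elementary} if it is finite, $2$--ended, or conjugate into a member of $\Per$. The following facts are standard; see \cite[Section 2]{Tukia}.
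\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} A non-elementary subgroup contains a non-abelian free group. Thus the elementary subgroups are exactly the virtually abelian ones. They are finitely generated and have at most two ends.
\item\label{E2} If $H\leq G$, then each infinite elementary subgroup of $H$ lies in a unique maximal elementary subgroup of $H$, and the latter is its own normalizer in $H$.
\end{enumerate}

A \emph{splitting} is a decomposition as a finite graph of groups, possibly a trivial one. A \emph{finite hierarchy} is obtained by splitting a group, then splitting some of the vertex groups, and so on finitely many times. The groups left unsplit are \emph{terminal}.

\begin{definition}[\cite{Messerla}]\label{ATEHDef}
A group $G$ belongs to $\ATEH$ if it is hyperbolic relative to a collection $\Per$ of virtually abelian subgroups, and has a finite hierarchy in which
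\begin{enumerate}
\item all edge groups are elementary,
\item whenever a group $H$ is split, each $1$--ended subgroup $H\cap gPg^{-1}$, with $g\in G$ and $P\in\Per$, fixes a vertex of the Bass--Serre tree, and
\item each terminal group is virtually free, virtually abelian, or virtually Fuchsian.
\end{enumerate}
\end{definition}

Call a splitting of $H\leq G$ \emph{admissible} if its edge groups are elementary and every $1$--ended elementary subgroup of $H$ fixes a vertex. Admissible splittings satisfy the first two conditions above.

The next theorem combines results of Behrstock, Dru{\c t}u, and Mosher with the quasi-isometric rigidity of virtually abelian groups \cite[Theorem 5.9]{BG}.

\begin{theorem}[{\cite[Theorems 4.1 and 4.8]{BDM}}]\label{BDM}
Let $(G,\Per)$ be as above, and let $f\colon G'\to G$ be a quasi-isometry of finitely generated groups. Then $G'$ is hyperbolic relative to a finite collection of $1$--ended virtually abelian subgroups. For each $D$ there is a $D'$ such that the preimage of the $D$--neighborhood of any peripheral coset of $G$ lies in the $D'$--neighborhood of a peripheral coset of $G'$.
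\end{theorem}

\begin{theorem}[\cite{Stallings,Dunwoody}]\label{Access}
A finitely presented group has a splitting over finite groups in which every vertex group is finite or $1$--ended.
\end{theorem}

Such a splitting is admissible, as $1$--ended groups do not split over finite groups. Recall also that if a finitely presented group splits over finitely presented subgroups, then the vertex groups are finitely presented \cite{HW}.

Trees will be built in the usual way. Two partitions of a set into two parts are \emph{nested} if a part of one is disjoint from a part of the other.

\begin{theorem}[{\cite[Section II.1]{DD}}; see also \cite{Nica}]\label{Tree}
Let $H$ act on a set $\Pi$, preserving a family of pairwise nested partitions into two non-empty parts. Suppose that any two points are separated by only finitely many of these partitions. Then there are an $H$--tree $T$ and an equivariant map $\iota$ from $\Pi$ to the vertices of $T$, such that sending an edge to the partition it induces on $\Pi$ is a bijection onto the given family.
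\end{theorem}

\begin{theorem}[\cite{BowditchPlanar}]\label{Surface}
If a finitely presented group $W$ fixes a non-zero element of $H^2(W;\F W)$, then $W$ is virtually the fundamental group of a closed aspherical surface.
\end{theorem}

\section{Walls}\label{SectionWalls}

In this section and the next, $H$ is a $1$--ended finitely presented subgroup of a group which is hyperbolic relative to virtually abelian subgroups. The goal of this section is Lemma \ref{NoCrossing}, which provides a family of elementary subgroups that do not cross one another.

Let $X$ be the Cayley $2$--complex of a finite presentation of $H$. Cochains have coefficients in $\F$ and are identified with sets of cells, so that $+$ is symmetric difference. Distances between sets of cells are measured between their vertices. The coboundary $\delta A$ of $A\subseteq H$ is the set of edges with exactly one endpoint in $A$. The group $H^2(H;\F H)$ is the space of finite $2$--cochains which are coboundaries, modulo the coboundaries of finite $1$--cochains.

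If $Y$ is a set of edges, a \emph{region} of $Y$ is the vertex set of a component of the Cayley graph with these edges deleted. Thus $\delta A\subseteq Y$ exactly when $A$ is a union of regions. The following observations are used throughout.
\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} Every $1$--cocycle is $\delta A$ for a set $A$ which is unique up to complement, since $X$ is simply connected.
\item\label{W2} If $\delta A$ is finite then $A$ or its complement is finite, since $H$ is $1$--ended.
\item\label{W3} We have $\delta(A\cap B)\subseteq\delta A\cup\delta B$. An edge of $\delta A\setminus\delta B$ belongs to $\delta(A\cap B)$ exactly when its endpoints lie in $B$.
\item\label{W4} Let $q$ be a left coset of a finitely generated $1$--ended subgroup, or a \emph{half-orbit} $\{g^nx:n\geq0\}$ of an element of infinite order. If $Y$ diverges from $q$, then one region of $Y$ contains almost all of $N_D(q)$ for every $D$. This is because only finitely many paths of a given length starting on $q$ can meet $Y$.
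\end{enumerate}

\begin{definition}
A set $A\subseteq H$ \emph{separates} $W\subseteq H$ \emph{at scale} $R$ if there are $x,y\in W$ with $B_R(x)\subseteq A$ and $B_R(y)\cap A=\emptyset$.
\end{definition}

\begin{definition}[Linear wall]
A set $A\subseteq H$ is an \emph{$r$--line} if it comes with a function $\tau\colon\delta A\to\Z$ such that each fiber $\alpha_t=\tau^{-1}(t)$ has diameter at most $r$, and the values of $\tau$ on two edges of a common $2$--cell differ by at most $1$.
\end{definition}

Fibers are allowed to be empty. If $\theta\colon\delta A\to\Z$ is a coarse embedding, then $\tau=\lfloor\theta/m\rfloor$ makes $A$ an $r$--line, where $m$ and $r$ depend only on the control functions of $\theta$.

The \emph{cross-sections} of an $r$--line are the $2$--cochains
\[
z_t=\delta\Big(\sum_{u\geq t}\alpha_u\Big)=\delta\Big(\sum_{u<t}\alpha_u\Big).
\]
Each $2$--cell of $z_t$ has an edge in $\alpha_{t-1}$ and an edge in $\alpha_t$. Hence $z_t\cup\alpha_t\cup z_{t+1}$ is empty if $\alpha_t$ is, and has diameter at most $s=r+2\ell$, where $\ell\geq1$ bounds the lengths of the relators. Since $\delta\alpha_t=z_t+z_{t+1}$, all the $z_t$ represent the same class $c(A)\in H^2(H;\F H)$.

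Let $W\leq H$ be finitely presented, with Cayley complex $X_W$. The inclusion extends to a $W$--equivariant cellular map $j\colon X_W\to X$. Pulling back by $j$ preserves finiteness of cochains, so it gives a $W$--equivariant map $j^*\colon H^2(H;\F H)\to H^2(W;\F W)$.

\begin{lemma}\label{NonZero}
Suppose that $W\leq H$ is finitely presented and $1$--ended. For each $r$ there is an $R$ such that $j^*c(A)\neq0$ for every $r$--line $A$ which separates $W$ at scale $R$.
\end{lemma}

\begin{proof}
Suppose that $j^*c(A)=0$. Below, ``uniformly'' means independently of $A$ and $t$, and any set said to be close to the empty set is empty.

The cochains $j^*z_t$ have uniformly bounded diameter, so they belong to a fixed finite set of $W$--orbits. We can therefore choose finite cochains $\beta_t$, uniformly close to $j^*z_t$, with $\delta\beta_t=j^*z_t$. Then $j^*\alpha_t+\beta_t+\beta_{t+1}$ is a cocycle of uniformly bounded diameter. By \ref{W1} and \ref{W2} for $W$, it equals $\delta F_t$ for a finite set $F_t\subseteq W$. There are again finitely many orbits to consider, so $F_t$ is uniformly close to $\alpha_t$.

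The $\alpha_t$ are disjoint, so the sums of the $F_t$ and of the $\beta_t$ are locally finite, and
\[
\delta\Big(\sum_t F_t\Big)=\sum_t j^*\alpha_t=\delta(A\cap W).
\]
Thus $A\cap W$ or $W\setminus A$ equals $\sum_t F_t$, and lies in $N_{R-1}(\delta A)$ for a uniform $R$. The $R$--ball about any of its points meets both $A$ and $H\setminus A$, so $A$ does not separate $W$ at scale $R$.
\end{proof}

Now fix $r$, and hence $s$. Let $\mathcal Z$ be the set of $2$--cochains of diameter at most $s$ which represent non-zero classes in $H^2(H;\F H)$. It consists of finitely many $H$--orbits. For $\Gamma\subseteq\mathcal Z$, let $|\Gamma|$ be the set of edges which lie in $N_s(z)$ for some $z\in\Gamma$. Say that $\Gamma$ is \emph{linked} if for all $z,z'\in\Gamma$ there is a finite $\beta\subseteq|\Gamma|$ with $\delta\beta=z+z'$. A union of linked sets with a common element is linked, so the maximal linked sets form an $H$--invariant partition of $\mathcal Z$.

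\begin{definition}[Carrier]
A \emph{carrier} is an infinite maximal linked set $\Gamma$. Its \emph{regions} are the regions of $|\Gamma|$.
\end{definition}

There are finitely many $H$--orbits of carriers. The stabilizer $Q$ of a carrier $\Gamma$ has finitely many orbits on $\Gamma$ and on $|\Gamma|$, and it fixes the common class of the members of $\Gamma$. If $A$ is an $r$--line with $c(A)\neq0$, then its cross-sections are non-empty and form an infinite linked set. They therefore belong to a carrier $\Gamma$, and $\delta A\subseteq|\Gamma|$.

Fix $z\in\Gamma$, and let $g\in Q$ have infinite order. Choose a finite $\beta\subseteq|\Gamma|$ with $\delta\beta=z+gz$, and define the \emph{ray}
\[
\rho(g)=\sum_{n\geq0}g^n\beta .
\]
It is contained in $|\Gamma|$, lies in a bounded neighborhood of a half-orbit of $g$, and satisfies $\delta\rho(g)=z$. By \ref{W1}, the sum of two rays from $z$ is the coboundary of a set. On the other hand,
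\begin{equation}\label{HalfLine}
\text{no coboundary $\delta A$ differs from a single ray in only finitely many edges.}
\end{equation}
Indeed, if $\delta A=\rho(g)+\beta'$ with $\beta'$ finite, then $z=\delta\beta'$, although the class of $z$ is non-zero.

\begin{lemma}\label{Regions}
Let $\Gamma$ be a carrier with stabilizer $Q$. The regions of $\Gamma$ form finitely many $Q$--orbits. If $U$ is an infinite region, then its stabilizer $E$ in $Q$ is infinite and elementary, and $\delta U$ lies in a bounded neighborhood of $E$.
\end{lemma}

\begin{proof}
Each vertex of a member of $\Gamma$ is a region by itself, so every region has infinite complement. An edge lies in the coboundary of at most two regions, so $Q$ has finitely many orbits of pairs $(U,e)$ with $e\in\delta U$. It follows that there are finitely many orbits of regions, and that $E$ has finitely many orbits on $\delta U$. If $U$ is infinite then so is $\delta U$, by \ref{W2}, and hence so is $E$.

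Suppose that $E$ is not elementary. By \ref{E1} it contains a free group with basis $g_1,g_2,g_3$. The rays $\rho_i=\rho(g_i)$ from a fixed $z\in\Gamma$ diverge from one another. Choose $A_2$ and $A_3$ with $\delta A_i=\rho_1+\rho_i$. These sets are unions of regions, so after passing to complements we may assume that both are disjoint from $U$.

The coboundaries of $A_3$, $A_2$, and $A_2+A_3$ diverge from $\rho_2$, $\rho_3$, and $\rho_1$ respectively, and $U$ contains a half-orbit of each $g_i$. By \ref{W4}, almost all of $\rho_2$ lies outside $A_3$, almost all of $\rho_3$ lies outside $A_2$, and $A_2$ agrees with $A_3$ at almost all vertices of $\rho_1$. So $\delta(A_2\cap A_3)$ contains almost all of $\rho_1$ and, by \ref{W3}, only finitely many other edges. This contradicts \eqref{HalfLine}.
\end{proof}

Let $P_1,\dots,P_k$ be pairwise non-conjugate infinite maximal elementary subgroups of $H$. Assume that each $2$--ended $P_i$ contains a group $E$ as in Lemma \ref{Regions}. Let $\Pi$ be the set of left cosets of the $P_i$. By \ref{E2}, the stabilizers of distinct members of $\Pi$ have finite intersection, so distinct members diverge.

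Suppose that $\delta B$ diverges from $q\in\Pi$. By \ref{W4}, each end of $q$ eventually lies in $B$ or eventually lies in $H\setminus B$. Say that $B$ \emph{crosses} $q$ if $q$ has two ends and they lie on different sides.

\begin{lemma}\label{NoCrossing}
Let $p,q\in\Pi$ be distinct. If $\delta B$ lies in a bounded neighborhood of $p$, then $B$ does not cross $q$.
\end{lemma}

\begin{proof}
Suppose that $B$ crosses $q$. Then $q$ is $2$--ended, so there are a carrier $\Gamma$, a region $U$ of $\Gamma$, and an element $g$ of infinite order which preserves $\Gamma$, $U$, and $q$. Take rays $\rho_\pm=\rho(g^{\pm1})$ from some $z\in\Gamma$. They run to the two ends of $q$. Choose $A$ with $\delta A=\rho_++\rho_-$.

We claim that $A$ crosses $p$. If not, then after passing to the complement, $A$ meets each neighborhood of $p$ in a finite set. By \ref{W3}, $\delta(A\cap B)$ then agrees, up to finitely many edges, with whichever of $\rho_\pm$ eventually lies in $B$. This contradicts \eqref{HalfLine}.

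In particular $p$ is $2$--ended. Let $\Gamma',U',g',z',\rho'_\pm,A'$ be the corresponding objects for $p$. The claim, applied with $p$ and $q$ exchanged and with $A$ in place of $B$, shows that $A'$ crosses $q$. Choose the signs so that $\rho_+$ eventually lies in $A'$ and $\rho'_+$ eventually lies in $A$. By \ref{W3},
\[
\delta(A\cap A')=\rho_++\rho'_++\beta
\]
with $\beta$ finite. The other three terms are contained in $|\Gamma|\cup|\Gamma'|$, so $\beta$ is as well. Applying $\delta$ gives $\delta\beta=z+z'$. Thus $\Gamma\cup\Gamma'$ is linked, and $\Gamma=\Gamma'$ by maximality.

Now $\delta A\subseteq|\Gamma'|$, so $U'$ lies on one side of $A$. But $U'$ contains an orbit of $\langle g'\rangle$, which runs to both ends of $p$. Therefore $A$ does not cross $p$, contrary to the claim.
\end{proof}

\section{Splittings}\label{SectionSplittings}

The goal of this section is Theorem \ref{Split}, which supplies the inductive step. We first build a tree from the family $\Pi$ of Lemma \ref{NoCrossing}.

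\begin{lemma}\label{CosetTree}
For each $D$, the group $H$ has an admissible splitting with the following property. If $W$ is a non-elementary subgroup of a vertex group, then there is an $R$ such that no set $A$ with $\delta A\subseteq N_D(p)$ for some $p\in\Pi$ separates $W$ at scale $R$.
\end{lemma}

\begin{proof}
If $\Pi$ is empty, take the trivial splitting. Otherwise, call the regions of the set of edges in $N_D(p)$ the \emph{regions at $p$}. By \ref{W4} and Lemma \ref{NoCrossing}, for $q\neq p$ a single region $U_p(q)$ at $p$ contains almost all of each neighborhood of $q$. Moreover, there is an $R_0\geq D$ such that
\begin{equation}\label{Local}
x\in U_p(q)\quad\text{whenever $x\in q$ and $d(x,p)>R_0$.}
\end{equation}
Indeed, all of $q$ lies in one region once $d(p,q)$ is large enough, and the remaining pairs $(p,q)$ form finitely many orbits.

For a region $U$ at $p$, put $\hat U=\{q\in\Pi\setminus\{p\}:U_p(q)=U\}$. We apply Theorem \ref{Tree} to the partitions $\{\hat U,\Pi\setminus\hat U\}$ with $\hat U\neq\emptyset$. Given $q,q'\in\Pi$, join them by a finite path. By \eqref{Local}, $U_p(q)=U_p(q')$ unless $p$ is one of the finitely many cosets within $R_0$ of this path. So only finitely many pairs $(p,U)$ separate $q$ from $q'$.

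Two regions at the same $p$ clearly give nested partitions. Let $U$ and $U'$ be regions at $p\neq p'$. Let $V$ be whichever of $U$ and $H\setminus U$ meets each neighborhood of $p'$ in a finite set, and define $V'$ symmetrically. By \ref{W3}, $\delta(V\cap V')$ is finite. As $V\cap V'$ has infinite complement, it is finite by \ref{W2}. The two parts of $\Pi$ corresponding to $V$ and $V'$ are therefore disjoint: the first omits $p'$, the second omits $p$, and any other coset in both would have almost all of its points in $V\cap V'$.

We obtain a tree $T$ and a map $\iota\colon\Pi\to T$. Each edge comes from finitely many pairs $(p,U)$, so its stabilizer has a finite index subgroup in some $\Stab(p)$, and is elementary. Subdividing and passing to a cocompact invariant subtree gives a splitting of $H$.

To see that it is admissible, let $J$ be a $1$--ended elementary subgroup which fixes no point of $T$. Being finitely generated and virtually abelian, $J$ preserves a line, and it acts on this line with infinite kernel. So $J\cap\Stab(p)$ is infinite for some $p$. By \ref{E2}, $J\leq\Stab(p)$, and then $J$ fixes $\iota(p)$, a contradiction.

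Finally, let $W$ be non-elementary and fix a vertex $v$. Let $o\in\Pi$ be a coset containing $1$, and let $I=[v,\iota(o)]$. Choose $R_1\geq R_0$ so that $d(1,p)\leq R_1$ for each of the finitely many pairs $(p,U)$ giving an edge of $I$. For any $p$, we claim that $W\setminus N_{R_1}(p)$ lies in a single region at $p$. Otherwise, some region $U$ at $p$ contains a point $x$ of this set and omits another point $y$. By \eqref{Local}, $\hat U$ contains $xo$ but not $yo$, so its edge lies on $xI$ or on $yI$. Then $x$ or $y$ is within $R_1$ of $p$, which proves the claim.

As $W$ is non-elementary, it is contained in no $N_{R_1}(p)$, and only finitely many of these neighborhoods contain $1$. So there is an $R$ such that $B_R(1)$ meets $W\setminus N_{R_1}(p)$ for every $p$. By translation the same holds for $B_R(x)$ with $x\in W$. Thus, for each $p$, all of these balls meet one region at $p$. If $\delta A\subseteq N_D(p)$ then this region lies on one side of $A$, so $A$ does not separate $W$ at scale $R$.
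\end{proof}

\begin{definition}
A family $\mathcal A$ of subsets of $H$ is \emph{uniform} if there are a number $r$ and a finite list of $1$--ended elementary subgroups of $H$, such that each $A\in\mathcal A$ either is an $r$--line or has $\delta A$ in the $r$--neighborhood of a left coset of a subgroup on the list.
\end{definition}

\begin{theorem}\label{Split}
Let $\mathcal A$ be a uniform family. Then $H$ has an admissible splitting such that each $1$--ended finitely presented subgroup $W$ of a vertex group satisfies one of the following:
\begin{enumerate}
\item $W$ is virtually abelian or virtually Fuchsian, or
\item for some $R$, no member of $\mathcal A$ separates $W$ at scale $R$.
\end{enumerate}
\end{theorem}

\begin{proof}
Form the carriers for the given $r$. Consider the subgroups on the list, together with the stabilizers $E$ of infinite regions of carriers. By Lemma \ref{Regions} they fall into finitely many conjugacy classes. Let $P_1,\dots,P_k$ represent the conjugacy classes of maximal elementary subgroups which contain one of them, and define $\Pi$ as before. For $D$ large, every infinite region of a carrier, and every member of $\mathcal A$ which is not an $r$--line, has its coboundary in some $N_D(p)$. Take the splitting given by Lemma \ref{CosetTree}.

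Let $W$ be as in the statement and non-elementary. Choose $R$ large enough for Lemmas \ref{NonZero} and \ref{CosetTree}, and larger than the diameter of every finite region of a carrier. Suppose that $A\in\mathcal A$ separates $W$ at scale $R$, with $x,y\in W$ as in the definition. By Lemma \ref{CosetTree}, $A$ is an $r$--line, and by Lemma \ref{NonZero}, $j^*c(A)\neq0$. In particular $c(A)\neq0$, so the cross-sections of $A$ belong to a carrier $\Gamma$ with $\delta A\subseteq|\Gamma|$.

We claim that $W\subseteq N_R(|\Gamma|)$. If not, some ball $B_R(w)$ with $w\in W$ lies in a region $U$ of $\Gamma$, which is infinite by the choice of $R$. Since $U$ lies on one side of $A$, it is disjoint from $B_R(x)$ or from $B_R(y)$. Then $U$ separates $W$ at scale $R$, contrary to Lemma \ref{CosetTree}.

Hence $W$ lies in a bounded neighborhood of the stabilizer $Q$ of $\Gamma$, and $W_0=W\cap Q$ has finite index in $W$. The group $W_0$ fixes the non-zero class $j^*c(A)$ in $H^2(W;\F W)\cong H^2(W_0;\F W_0)$. By Theorem \ref{Surface}, $W$ is virtually a closed surface group, and so is virtually Fuchsian.
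\end{proof}

\section{Hierarchies}\label{SectionHierarchies}

In this section, $(G,\Per)$ and $f\colon G'\to G$ are as in Theorem \ref{BDM}, so that the preceding sections apply to subgroups of $G'$. The goal is Theorem \ref{Induction}, a more precise form of Theorem \ref{Stronger}.

\begin{definition}[Height]\label{HeightDef}
A subgroup $K\leq G$ has \emph{height} $0$ if it is finite. It has height at most $n+1$ if some finite index subgroup of $K$ has a splitting over elementary subgroups whose vertex groups have height at most $n$.
\end{definition}

Finitely generated free groups have height at most $1$. Closed orientable surface groups split over $\Z$ with free vertex groups, and $\Z^m$ is an HNN extension of $\Z^{m-1}$. So the terminal groups in Definition \ref{ATEHDef}, which are finitely generated, have finite height. It follows that every group in $\ATEH$ has finite height.

\begin{lemma}\label{PullBack}
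Suppose that $K\leq G$ has a splitting over elementary subgroups. Let $H\leq G'$ be $1$--ended and finitely presented, with $f(H)$ in a bounded neighborhood of $K$. Then there is a uniform family $\mathcal A$ of subsets of $H$ with the following property. If $W\subseteq H$ is separated at scale $R$ by no member of $\mathcal A$, then $f(W)$ lies in a bounded neighborhood of a conjugate of a vertex group.
\end{lemma}

\begin{proof}
Let $S$ be the Bass--Serre tree, with base vertex $v_0$. Choose $\phi\colon H\to K$ at bounded distance from $f|_H$. It is a coarse embedding for the metric that $K$ inherits from $G$. For each $R$, the elements $\phi(h)^{-1}\phi(h')$ with $d(h,h')\leq R$ form a finite set. So there is a finite subtree $S_R$ such that
\begin{equation}\label{Subtree}
\phi\big(B_R(h)\big)v_0\subseteq\phi(h)S_R\quad\text{for all $h\in H$.}
\end{equation}
For an oriented edge $e$ of $S$, let $A_e$ be the set of $h\in H$ for which $e$ points toward $\phi(h)v_0$. Let $\mathcal A$ consist of these sets.

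We check that $\mathcal A$ is uniform. Write $e=ke_i$, where $k\in K$ and $e_1,\dots,e_m$ represent the orbits of oriented edges. If $h$ is a vertex of $\delta A_e$, then $\phi(h)^{-1}e$ is one of the finitely many edges of $S_1$. Therefore $\phi(\delta A_e)$ is uniformly close to the coset $kK_{e_i}$ of the edge stabilizer. If $K_{e_i}$ is virtually cyclic, then $\delta A_e$ coarsely embeds in $\Z$ with uniform control, and $A_e$ is an $r$--line for a uniform $r$.

Otherwise, $kK_{e_i}$ is uniformly close to a peripheral coset of $G$. By Theorem \ref{BDM}, $\delta A_e$ lies within a uniform distance $D'$ of a peripheral coset $p$ of $G'$. We may assume that $\delta A_e$ has a vertex $h$, and then $h^{-1}p$ is one of the finitely many peripheral cosets within $D'$ of $1$. By \eqref{Intersect}, $\delta A_e$ is uniformly close to $hJ$, where $J=H\cap\Stab(h^{-1}p)$ is one of finitely many elementary subgroups. If $J$ is virtually cyclic then $A_e$ is again an $r$--line, and if not then $J$ is $1$--ended. So $\mathcal A$ is uniform.

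Now let $W$ be as in the statement. The finite subtrees $\phi(x)S_R$, for $x\in W$, intersect pairwise. Indeed, if two of them were disjoint, then by \eqref{Subtree} an edge $e$ between them would give a set $A_e$ separating $W$ at scale $R$. By Helly's theorem for trees, they have a common vertex $v$. Thus $\phi(x)^{-1}v$ lies in the finite tree $S_R$ for every $x\in W$, and $\phi(W)$ is covered by finitely many right cosets of $K_v$.
\end{proof}

Call $H\leq G'$ \emph{good} if it has a finite hierarchy of admissible splittings which ends in virtually free, virtually abelian, or virtually Fuchsian groups. If $H$ has an admissible splitting with good vertex groups, then $H$ is good.

\begin{theorem}\label{Induction}
Let $H\leq G'$ be finitely presented. If $f(H)$ lies in a bounded neighborhood of a subgroup $K\leq G$ of finite height, then $H$ is good.
\end{theorem}

\begin{proof}
We induct on the height $n$ of $K$. If $n=0$ then $H$ is finite, so let $n>0$. By Theorem \ref{Access} we may assume that $H$ is $1$--ended. After passing to a finite index subgroup, $K$ splits over elementary subgroups with vertex groups of height at most $n-1$.

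Let $\mathcal A$ be the family given by Lemma \ref{PullBack}, and split $H$ as in Theorem \ref{Split}. The vertex groups are finitely presented, so each can be split again by Theorem \ref{Access}. It is enough to show that each resulting $1$--ended group $W$ is good. In the first case of Theorem \ref{Split}, $W$ is terminal. In the second, Lemma \ref{PullBack} places $f(W)$ in a bounded neighborhood of a subgroup of height at most $n-1$, and $W$ is good by induction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{Main} and \ref{Stronger}]
By Theorem \ref{BDM}, $G'$ is hyperbolic relative to virtually abelian subgroups. Theorem \ref{Induction} with $K=G$ then gives Theorem \ref{Stronger}. If $G\in\ATEH$, then $G$ has finite height. Since $G'$ is finitely presented, it is good, and so $G'\in\ATEH$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alibegovic} E.~Alibegovi\'c, \emph{A combination theorem for relatively hyperbolic groups}, Bull. London Math. Soc. 37 (2005).

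\bibitem{BDM} J.~Behrstock, C.~Dru{\c t}u, and L.~Mosher, \emph{Thick metric spaces, relative hyperbolicity, and quasi-isometric rigidity}, Math. Ann. 344 (2009).

\bibitem{BowditchCut} B.~H. Bowditch, \emph{Cut points and canonical splittings of hyperbolic groups}, Acta Math. 180 (1998).

\bibitem{BowditchPlanar} B.~H. Bowditch, \emph{Planar groups and the Seifert conjecture}, J. Reine Angew. Math. 576 (2004).

\bibitem{BG} M.~R. Bridson and S.~M. Gersten, \emph{The optimal isoperimetric inequality for torus bundles over the circle}, Quart. J. Math. Oxford 47 (1996).

\bibitem{CM} M.~Carrasco and J.~M. Mackay, \emph{Conformal dimension of hyperbolic groups that split over elementary subgroups}, Invent. Math. 227 (2022).

\bibitem{Dahmani} F.~Dahmani, \emph{Combination of convergence groups}, Geom. Topol. 7 (2003).

\bibitem{DH} A.~Dasgupta and G.~C. Hruska, \emph{Local connectedness of boundaries for relatively hyperbolic groups}, J. Topol. 17 (2024).

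\bibitem{DD} W.~Dicks and M.~J. Dunwoody, \emph{Groups acting on graphs}, Cambridge University Press, 1989.

\bibitem{Dunwoody} M.~J. Dunwoody, \emph{The accessibility of finitely presented groups}, Invent. Math. 81 (1985).

\bibitem{Farrell} F.~T. Farrell, \emph{The second cohomology group of $G$ with $\mathbb Z_2G$ coefficients}, Topology 13 (1974).

\bibitem{HW} F.~Haglund and D.~T. Wise, \emph{A note on finiteness properties of graphs of groups}, Proc. Amer. Math. Soc. Ser. B 8 (2021).

\bibitem{HH} M.~Haulmark and G.~C. Hruska, \emph{On canonical splittings of relatively hyperbolic groups}, Israel J. Math. 258 (2023).

\bibitem{MS} J.~M. Mackay and A.~Sisto, \emph{Maps between relatively hyperbolic spaces and between their boundaries}, Trans. Amer. Math. Soc. 377 (2024).

\bibitem{Margolis} A.~J. Margolis, \emph{Quasi-isometry invariance of group splittings over coarse Poincar\'e duality groups}, Proc. London Math. Soc. 116 (2018).

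\bibitem{Messerla} A.~W. Messerla, \emph{Quasi-isometries of relatively hyperbolic groups with an elementary hierarchy}, arXiv:2302.05344.

\bibitem{Nica} B.~Nica, \emph{Cubulating spaces with walls}, Algebr. Geom. Topol. 4 (2004).

\bibitem{Osin} D.~V. Osin, \emph{Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems}, Mem. Amer. Math. Soc. 179 (2006).

\bibitem{PapasogluNote} P.~Papasoglu, \emph{A note on a theorem of Bowditch}, arXiv:math/0107115.

\bibitem{Papasoglu} P.~Papasoglu, \emph{Quasi-isometry invariance of group splittings}, Ann. of Math. 161 (2005).

\bibitem{PW} P.~Papasoglu and K.~Whyte, \emph{Quasi-isometries between groups with infinitely many ends}, Comment. Math. Helv. 77 (2002).

\bibitem{SS} P.~Scott and G.~A. Swarup, \emph{Regular neighbourhoods and canonical decompositions for groups}, Ast\'erisque 289 (2003).

\bibitem{Sela} Z.~Sela, \emph{Diophantine geometry over groups I: Makanin--Razborov diagrams}, Publ. Math. Inst. Hautes \'Etudes Sci. 93 (2001).

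\bibitem{Stallings} J.~Stallings, \emph{Group theory and three-dimensional manifolds}, Yale University Press, 1971.

\bibitem{Tukia} P.~Tukia, \emph{Convergence groups and Gromov's metric hyperbolic spaces}, New Zealand J. Math. 23 (1994).

\end{thebibliography}

\end{document}
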